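# Nonautonomous discrete KdV equations and the exact rate of convergence acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the integrable rhombus rules of Papageorgiou, Grammaticos and Ramani for arbitrary input and find the sequences on which they are exact. These rules include Osada's $\rho$-algorithm and the discrete cylindrical KdV equation of Nagai and Satsuma. A rhombus rule is shown to remove sums of its elementary remainders if and only if it is one of them. For positive remainders the rules give optimal bounds for the limit. One member of the family sums the Hurwitz zeta series for every real $s>1$, with an error of exact exponential order $(1+\sqrt2)^{-4N}$ after $N$ terms.

## 1 Introduction

Several acceleration algorithms are now understood as integrable lattices. In 1993, Papageorgiou, Grammaticos and Ramani [1] identified Wynn's $\varepsilon$-algorithm [2] with the discrete potential KdV equation. They also studied the rhombus rule

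$$
(x_{n+1}^{(m)}-x_{n-1}^{(m+1)})(x_n^{(m+1)}-x_n^{(m)})=z_n^{(m)},\qquad x_0^{(m)}=0,\quad x_1^{(m)}=S_m, \tag{1}
$$

where $n\ge1$, $m\ge0$ and $z_n^{(m)}\ne0$. It passes the singularity confinement test when

$$
z_n^{(m)}=q_{n+m}-p_m . \tag{2}
$$

We call (1) with (2) the PGR algorithm.

In 1995, Nagai and Satsuma [3] showed that $z_n^{(m)}=an+b(m+1)$, which generalizes the $\rho$-algorithm [2], discretizes the cylindrical KdV equation. They did not solve this generalization. They asked how acceleration is related to integrability, and whether soliton equations yield new algorithms. The PGR algorithm was taken up again in Nagai's thesis [4]. In 2007, Spiridonov, Tsujimoto and Zhedanov [5] connected it with a discrete chain arising from Thiele interpolation. In 2011 and 2012, new algorithms were obtained from Boussinesq and Lotka–Volterra lattices [6]. Further generalizations of the $\varepsilon$- and $\rho$-algorithms, with a review, are given in ref. [7].

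Our concern is what these rules do to a slowly convergent sequence. The approximations to its limit $S$ are the entries $x_{2k+1}^{(m)}$, computed from $S_m,\dots,S_{m+2k}$. One may follow a column ($m\to\infty$) or a diagonal ($k\to\infty$).

Suppose that $S_m-S\sim m^{-\theta}(d_0+d_1m^{-1}+\cdots)$. The standard result for rhombus rules is that of Osada [8]: the choice $z_n^{(m)}=n+\theta-1$ gives the column error $O(m^{-\theta-2k})$. We know of no theorem giving the diagonal rate of a rhombus rule on the basic example $\sum l^{-s}$ for general $s$. The closest work is that of Prévost [9], who applied Padé approximation to the Bernoulli expansion of the remainder. He proved convergence for real $s$, with error rates for $s=2,3$.

In §2, we solve the PGR algorithm and find its kernel, that is, the sequences on which a column is exact. In §3, we prove that (2) is equivalent to a superposition principle for remainders, which gives an answer to the first question of ref. [3]. In §4, we prove convergence and optimality for positive remainders. In §5, we take $p_i$ and $q_j$ quadratic. The column error becomes $O(m^{-\theta-4k})$ for remainders with an even expansion, and we find the exact diagonal rate for the zeta series. We close with some remarks in §6.

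## 2 The PGR algorithm

This section gives the solution of (1) and (2). For $0\le i\le j$ put

$$
\omega_{ij}(\lambda)=\frac{(\lambda+p_0)\cdots(\lambda+p_{i-1})}{(\lambda+q_1)\cdots(\lambda+q_j)},\qquad \phi_m=\omega_{mm}.
$$

The $\phi_m$ play the role of discrete plane waves. We have

$$
\omega_{ij}-\omega_{i+1,j+1}=(q_{j+1}-p_i)\,\omega_{i,j+1}. \tag{3}
$$

Let $\mathcal P_n$ denote the polynomials of degree at most $n$. By (3), the span of $\phi_m,\dots,\phi_{m+n}$ contains $\omega_{i,m+n}$ for $m\le i\le m+n$. These functions span $\omega_{m,m+n}\mathcal P_n$, so $\phi_m,\dots,\phi_{m+n}$ is a basis of that space.

Every sequence therefore defines a linear functional $\mathcal L$ by $\mathcal L(\phi_m)=S_m$. The numbers $M_{ij}=\mathcal L(\omega_{ij})$ are generalized divided differences:

$$
M_{ii}=S_i,\qquad M_{i,j+1}=\frac{M_{ij}-M_{i+1,j+1}}{q_{j+1}-p_i}.
$$

We set $H_0=1$ and

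$$
H_k(m,N)=\det\big(M_{m+i,N-j}\big)_{i,j=0}^{k-1}=\det\big(\mathcal L(\lambda^{i+j}\omega_{mN})\big)_{i,j=0}^{k-1}.
$$

The two determinants agree because $\omega_{m+i,N-j}/\omega_{mN}$ is the product of a monic polynomial of degree $i$ depending only on $i$ and one of degree $j$ depending only on $j$.

**Theorem 1.** *The PGR algorithm is solved by*

$$
x_{2k+1}^{(m)}=\frac{H_{k+1}(m,m+2k)}{H_k(m,m+2k)},\qquad
x_{2k+2}^{(m)}=-\frac{H_k(m,m+2k+1)}{H_{k+1}(m,m+2k+1)}. \tag{4}
$$

*No division by zero occurs as long as the denominators in (4) are nonzero.*

The proof uses Christoffel transformations of a functional. This is a standard way of solving nonautonomous Toda-type chains [5, 10], and we claim no novelty for the technique.

*Proof.* The first column is $S_m$. Fix a rhombus, and put $p=p_m$, $q=q_{m+n}$ and $\mathcal M(P)=\mathcal L(P\omega_{m,m+n})$. The entries $x_{n+1}^{(m)}$, $x_n^{(m+1)}$, $x_n^{(m)}$, $x_{n-1}^{(m+1)}$ in (4) are built from the functionals

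$$
\mathcal M,\qquad(\lambda+p)\mathcal M,\qquad(\lambda+q)\mathcal M,\qquad(\lambda+p)(\lambda+q)\mathcal M,
$$

respectively.

First let $\mathcal M$ be generic, with Hankel determinants $H_k$, monic orthogonal polynomials $P_k$ and norms $h_k=H_{k+1}/H_k$. Write

$$
A_k=P_k(-p),\qquad B_k=P_k(-q),\qquad K_k=\sum_{l=0}^kA_lB_l/h_l,\qquad K_{-1}=0 .
$$

By Christoffel's formulas [11], the other three functionals have Hankel determinants $(-1)^kH_kA_k$, $(-1)^kH_kB_k$ and $H_{k+1}K_k$. Their norms are thus

$$
h_k^p=-h_k\frac{A_{k+1}}{A_k},\qquad h_k^q=-h_k\frac{B_{k+1}}{B_k},\qquad h_k^{pq}=h_{k+1}\frac{K_{k+1}}{K_k}.
$$

The Christoffel–Darboux identity reads $A_{k+1}B_k-A_kB_{k+1}=(q-p)h_kK_k$. For $n=2k+1$ the two factors in (1) are therefore

$$
-\frac1{h_k}+\frac{K_{k-1}}{h_kK_k}=-\frac{A_kB_k}{h_k^2K_k},\qquad
h_k^p-h_k^q=-(q-p)\frac{h_k^2K_k}{A_kB_k}.
$$

For $n=2k+2$ they are

$$
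h_{k+1}-h_k^{pq}=-\frac{A_{k+1}B_{k+1}}{K_k},\qquad
\frac1{h_k^q}-\frac1{h_k^p}=-(q-p)\frac{K_k}{A_{k+1}B_{k+1}}.
$$

In both cases the product is $q-p$. After clearing the denominators of (4), this is a polynomial identity in $p$, $q$ and the moments of $\mathcal M$. It therefore holds for every functional, and also when $p=q$. When $q-p\ne0$, neither factor can vanish. ∎

Adding a constant to $S_m$ adds it to the odd columns and leaves the denominators in (4) unchanged. We may thus always replace $S_m$ by $S_m-S$.

**Theorem 2.** *Let the denominators in (4) be nonzero in the first $2k+1$ columns, and let $\mathcal L$ belong to $S_m-S$. Then $x_{2k+1}^{(m)}=S$ for all $m$ if and only if some monic polynomial $P$ of degree $k$ satisfies*

$$
\mathcal L(P\,\omega_{m,m+k})=0\qquad(m\ge0). \tag{5}
$$

*If $P$ has simple zeros $\lambda_j$, all different from the $-q_l$, the solutions of (5) are*

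$$
S_m=S+\sum_{j=1}^kc_j\,\phi_m(\lambda_j). \tag{6}
$$

*Proof.* Let $P^{(m)}$ be the monic polynomial of degree $k$ orthogonal to $\mathcal P_{k-1}$ for the weight $\omega_{m,m+2k}$. By (4), $x_{2k+1}^{(m)}=S$ means that it is orthogonal to all of $\mathcal P_k$.

If this holds for all $m$, then $P^{(m)}$ and $P^{(m+1)}$ are both orthogonal to $\mathcal P_{k-1}$ for the weight $\omega_{m+1,m+2k}$. They coincide, since $H_k(m+1,m+2k)$ is the denominator of $x_{2k}^{(m+1)}$. As $\omega_{m,m+k}\in\omega_{m,m+2k}\mathcal P_k$, we get (5). The converse holds because, by (3), the $\omega_{i,i+k}$ with $m\le i\le m+k$ span $\omega_{m,m+2k}\mathcal P_k$.

Equation (5) is a linear recurrence of order $k$. The coefficient of $S_{m+k}-S$ in it is nonzero exactly when $P(-q_{m+k})\ne0$. The sequences $\phi_m(\lambda_j)$ solve it, and they are independent because $\phi_0,\dots,\phi_{k-1}$ span $\omega_{0,k-1}\mathcal P_{k-1}$. ∎

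Three cases are listed below, where $(\lambda)_m=\lambda(\lambda+1)\cdots(\lambda+m-1)$. In the last row $a\neq0$ and $a\ne b$.

| Algorithm | $p_i$ | $q_j$ | $\phi_m(\lambda)$ |
|---|---|---|---|
| $\varepsilon$ | $0$ | $1$ | $\big(\lambda/(\lambda+1)\big)^m$ |
| Osada ($\rho$ for $\theta=1$) | $i$ | $j+\theta-1$ | $(\lambda)_m/(\lambda+\theta)_m$ |
| cylindrical KdV | $(a-b)i$ | $aj+b$ | $\big(1-\frac ba\big)^m\big(\frac{\lambda}{a-b}\big)_m\big/\big(1+\frac{\lambda+b}a\big)_m$ |

For Osada's algorithm $M_{i,i+n}=(-\Delta)^nS_i/(\theta)_n$, where $\Delta$ is the forward difference. For $b\ne0$, the cylindrical KdV algorithm removes terms that behave like $(1-b/a)^mm^\gamma$. The ratio is prescribed, while the exponents $\gamma$ need not be known.

## 3 The general rhombus rule

We now let the nonzero complex numbers $z_n^{(m)}$ be arbitrary, and show that an acceleration property singles out (2).

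One can always choose $p_i$ and $q_j$ so that (2) holds for $n=1,2$, and the choice is unique up to a common constant. The third column depends on these two values of $n$ only. It is thus exact on the elementary remainders $c\,\phi_m(\lambda)$, whether or not the rule is integrable.

We say that the rule has the *superposition property* if, for every $k$ and $m$, the entry $x_{2k+1}^{(m)}$ exists and equals $S$ for the sequences (6) with generic $c_j,\lambda_j$. Here generic means outside a proper algebraic subset.

**Theorem 3.** *The rule (1) has the superposition property if and only if (2) holds for all $n$ and $m$.*

*Proof.* Take $S=0$ and $\mathcal L(f)=\sum_jc_jf(\lambda_j)$. For any weight $\omega$, the Cauchy–Binet formula gives

$$
H_l=\sum_{|J|=l}\ \prod_{j\in J}c_j\omega(\lambda_j)\prod_{i,j\in J,\ i<j}(\lambda_i-\lambda_j)^2 . \tag{7}
$$

Hence $H_1,\dots,H_k$ are generically nonzero and $H_{k+1}=0$. By Theorem 1, (2) implies the property.

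Conversely, assume the property. Let $\tilde x$ be the expressions (4) for this $\mathcal L$. They satisfy (1) with $\tilde z_n^{(m)}=q_{n+m}-p_m$, by the identity in the proof of Theorem 1. Put $\delta=z-\tilde z$, and suppose inductively that $\delta_n^{(m)}=0$ for $n\le2k-2$ and all $m$, where $k\ge2$.

Then $x$ and $\tilde x$ agree up to the column $y_l=x_{2k-1}^{(l)}$. Since $x_{2k+1}^{(m)}$ exists, $\Delta y_m$ and $\Delta y_{m+1}$ are nonzero. The rule gives

$$
x_{2k}^{(l)}-\tilde x_{2k}^{(l)}=\delta_{2k-1}^{(l)}/\Delta y_l\qquad(l=m,m+1).
$$

Both $x_{2k+1}^{(m)}$ and $\tilde x_{2k+1}^{(m)}$ vanish, so the next step of the rule gives

$$
\frac{\delta_{2k-1}^{(m+1)}}{y_{m+2}-y_{m+1}}-\frac{\delta_{2k-1}^{(m)}}{y_{m+1}-y_m}+\frac{\delta_{2k}^{(m)}}{y_{m+1}}=0. \tag{8}
$$

By (7), with $P=\prod_j(\lambda-\lambda_j)$,

$$
\frac1{y_l}=\sum_{j=1}^k\frac1{c_jP'(\lambda_j)^2\,\omega_{l,l+2k-2}(\lambda_j)} .
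$$

Write $p,p',q,q'$ for $p_m,p_{m+1},q_{m+2k-1},q_{m+2k}$. Up to a common factor, the functions $1/\omega_{l,l+2k-2}$ for $l=m,m+1,m+2$ are

$$
(\lambda+p)(\lambda+p'),\qquad(\lambda+p')(\lambda+q),\qquad(\lambda+q)(\lambda+q').
$$

We have $p\ne q$ and $p'\ne q'$, since otherwise $\Delta y_m$ or $\Delta y_{m+1}$ would vanish. Also $q-p'=z_{2k-2}^{(m+1)}\ne0$. The three quadratics are therefore independent, and they parametrize a smooth conic in the projective plane.

A generic point of the plane lies on a secant of this conic. Since $k\ge2$, the triples $(y_m,y_{m+1},y_{m+2})$ are thus dense in $\mathbb C^3$. The three fractions in (8) have different poles, so their numerators vanish. This completes the induction. ∎

## 4 The PGR algorithm for positive remainders

Next we replace the sum in (6) by an integral. Let $0\le p_i<q_j$ for $i<j$, and let

$$
S_m=S+\int_0^\infty\phi_m(\lambda)\,d\sigma(\lambda), \tag{9}
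$$

where $\sigma$ is a finite positive measure on $(0,\infty)$. For the $\varepsilon$-algorithm these are totally monotone sequences, and the result is classical [12]. The argument is the Gauss quadrature argument used there and for multipoint Padé approximants [13].

**Theorem 4.** *If $\sigma$ has infinite support, the algorithm never breaks down, and*

$$
x_{2k+1}^{(m)}-S=\min_P\int_0^\infty P(\lambda)^2\,\omega_{m,m+2k}(\lambda)\,d\sigma(\lambda), \tag{10}
$$

*where $P$ runs over the real monic polynomials of degree $k$. Moreover:*

1. *$S<x_{2k+3}^{(m)}<x_{2k+1}^{(m+1)}<x_{2k+1}^{(m)}$.*
2. *If $\sum q_j=\infty$, then $x_{2k+1}^{(m)}\to S$ as $k\to\infty$.*
3. *$x_{2k+1}^{(m)}$ is the largest value of $S$ for which some positive measure in (9) reproduces $S_m,\dots,S_{m+2k}$.*

Thus no method using the same data gives a better upper bound valid throughout the class (9). The hypotheses on $p_i,q_j$ hold for Osada's algorithm with $\theta>0$. They also hold for the cylindrical KdV algorithm with $0\le b\le a$ and $a>0$.

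*Proof.* The functional of $S_m-S$ is integration against $\sigma$. All the Hankel determinants are positive, and (10) is the extremal property of the norm $H_{k+1}/H_k$.

Part 1 follows from (10) and the inequalities

$$
(\lambda+p_m)^2\omega_{m,m+2k+2}<\omega_{m+1,m+2k+1}<\omega_{m,m+2k}.
$$

For part 2 take $P=\lambda^k$. The integrand becomes $\phi_m\prod_{j=m+1}^{m+2k}\lambda/(\lambda+q_j)$, which is at most $1$ and tends to $0$.

For part 3, any representation of the same data has $H_k>0$ and $H_{k+1}\ge0$. Its constant is therefore at most $x_{2k+1}^{(m)}$. To attain this value, apply the $k$-point Gauss rule of $\omega_{m,m+2k}\,d\sigma$ to $\phi_l/\omega_{m,m+2k}$, where $m\le l\le m+2k$. Each of these functions is a monic polynomial of degree $2k$, so each quadrature error equals (10). Hence

$$
S_l=x_{2k+1}^{(m)}+\sum_{j=1}^kc_j\phi_l(\lambda_j),\qquad c_j>0,\quad\lambda_j>0 .\qquad ∎
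$$

## 5 The quadratic $\rho$-algorithm

For $\alpha>0$ and $\beta>\alpha/2$, we choose $p_i=(i+\beta-\alpha/2)^2$ and $q_j=(j-1+\beta+\alpha/2)^2$. The rule becomes

$$
(x_{n+1}^{(m)}-x_{n-1}^{(m+1)})(x_n^{(m+1)}-x_n^{(m)})=(n+\alpha-1)(n+2m+2\beta-1). \tag{11}
$$

For $\alpha=1$ this is Wynn's $\rho$-algorithm with the nodes $(m+\beta-\frac12)^2$. For other $\alpha$ it is not of that form.

Put $\lambda=y^2$, $X=m+\beta$ and

$$
\psi(X,y)=\left|\frac{\Gamma(X-\frac\alpha2+iy)}{\Gamma(X+\frac\alpha2+iy)}\right|^2 .
$$

Then $\psi(\beta,y)\phi_m(y^2)=\psi(X,y)$, and more generally

$$
\psi(\beta,y)\,\omega_{m,m+n}(y^2)=\left|\frac{\Gamma(X-\frac\alpha2+iy)}{\Gamma(X+n+\frac\alpha2+iy)}\right|^2. \tag{12}
$$

We shall express $\psi$ through the Jacobi function

$$
\Phi_\mu(r)={}_2F_1\big(\alpha+i\mu,\alpha-i\mu;\alpha+\tfrac12;-\sinh^2\tfrac r2\big).
$$

It has the Mehler representation [14]

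$$
B(\tfrac12,\alpha)\,\Phi_\mu(r)\sinh^{2\alpha-1}r=\int_{-r}^r(2\cosh r-2\cosh v)^{\alpha-1}\cos\mu v\,dv ,
$$

and for $r\ge0$ it satisfies [14]

$$
|\Phi_\mu(r)|\le e^{r|\operatorname{Im}\mu|}\,\Phi_0(r),\qquad 0<\Phi_0(r)\le C(1+r)e^{-\alpha r}. \tag{13}
$$

Euler's integral gives

$$
\frac{\Gamma(Z-\frac\alpha2)}{\Gamma(Z+\frac\alpha2)}=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-(Z-1/2)t}\big(2\sinh\tfrac t2\big)^{\alpha-1}dt .
$$

We multiply the cases $Z=X\pm iy$ and write the two integration variables as $r\pm v$. The Mehler representation and the duplication formula then yield

$$
\psi(X,y)=\frac{2^{2\alpha}}{\Gamma(2\alpha)}\int_0^\infty e^{-(2X-1)r}\,\Phi_{2y}(r)\sinh^{2\alpha-1}r\,dr . \tag{14}
$$

We first treat the columns. The function $\Phi_{2y}(r)$ is even in $r$, and its coefficient of $r^{2j}$ has exact degree $j$ in $y^2$. By Watson's lemma,

$$
\psi(X,y)\sim\sum_{j\ge0}e_j(y^2)\,(X-\tfrac12)^{-2\alpha-2j},\qquad \deg e_j=j .
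$$

**Theorem 5.** *Let $S_m\sim S+\sum_{j\ge0}d_j(m+\beta-\frac12)^{-2\alpha-2j}$. Define a functional $\mathcal D$ on polynomials by $\mathcal D(e_j)=d_j$, and let $D_l$ be its Hankel determinants. If $D_1\cdots D_k\ne0$, which holds for generic $d_j$, then*

$$
x_{2k+1}^{(m)}-S=\big(D_{k+1}/D_k+o(1)\big)\,m^{-2\alpha-4k}\qquad(m\to\infty).
$$

On this class each increase of $k$ gains four powers of $m$, against two in Osada's estimate. By the midpoint Euler–Maclaurin formula, the class contains every series whose terms have an expansion in $(l+\beta)^{-2\alpha-1-2j}$, $j\ge0$.

*Proof.* Choose finitely many $c_i$ and real $y_i$ with $\mathcal D(P)=\sum c_iP(y_i^2)$ on $\mathcal P_{4k}$. Then

$$
S_m-S=\sum_ic_i\psi(m+\beta,y_i)+O(m^{-2\alpha-8k-2}).
$$

Let $j\le n\le2k$. By (3), $\lambda^j\omega_{m,m+n}$ is a combination of $\phi_m,\dots,\phi_{m+n}$ with coefficients $O(m^{2n})$. The error term is thus negligible, and (12) gives

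$$
\mathcal L(\lambda^j\omega_{m,m+n})=m^{-2\alpha-2n}\big(\mathcal D(\lambda^j)+o(1)\big).
$$

Substitution in (4) proves the claim. ∎

We turn to the diagonals, where our main analytic result is the following.

**Theorem 6.** *Let $s>1$, $\alpha=(s-1)/2$, $\beta>\alpha/2$ and $S_m=\sum_{l=0}^{m-1}(l+\beta)^{-s}$. The algorithm (11) never breaks down, and $x_{2k+1}^{(m)}$ increases strictly in both $k$ and $m$. For every fixed $m$,*

$$
\lim_{k\to\infty}\big(\zeta(s,\beta)-x_{2k+1}^{(m)}\big)^{1/2k}=(1+\sqrt2)^{-4}=17-12\sqrt2 . \tag{15}
$$

Each further term of the series thus gives asymptotically about $1.53$ decimal digits, whatever $s$ may be. The condition on $\beta$ can always be met by setting aside finitely many terms.

To prove the theorem we must bring the zeta remainder to the form (9) and control the measure. Write $\log^-t=\max(0,-\log t)$.

**Lemma.** *For every $\alpha>0$ there is a probability density $w$ on $(0,\infty)$ such that*

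$$
\Big(\frac r{\sinh r}\Big)^{2\alpha}=\int_0^\infty\Phi_{2y}(r)\,w(y)\,dy \qquad(r>0). \tag{16}
$$

*It satisfies*

$$
e^{2\pi y}w(y)\le C(1+y)^C,\qquad\int_0^\infty\frac{\log^-\big(e^{2\pi y}w(y)\big)}{1+y^2}\,dy<\infty. \tag{17}
$$

*Proof.* Put $\xi=\sinh^2(r/2)$ and

$$
\Omega(\mu)=\frac{2\,|\Gamma(\alpha+i\mu)|^4}{\Gamma(2\alpha)\,\Gamma(\alpha+\frac12)^2\,|\Gamma(i\mu)|^2}.
$$

Then $\Omega\sim C\mu^{4\alpha-1}e^{-\pi\mu}$ as $\mu\to\infty$, and $\Omega\sim C'\mu^2$ as $\mu\to0$.

*Step 1.* We show that, for real $r$ and $u$,

$$
\int_0^\infty\Phi_\mu(r)\,\Phi_\mu(u)^2\,\Omega(\mu)\,d\mu=(1+\xi)^{-\alpha}(\xi+\cosh^2u)^{-\alpha}. \tag{18}
$$

We use the three-parameter de Branges–Wilson integral [15],

$$
\frac1{2\pi}\int_0^\infty\left|\frac{\Gamma(A+i\mu)\Gamma(B+i\mu)\Gamma(C+i\mu)}{\Gamma(2i\mu)}\right|^2d\mu=\Gamma(A+B)\Gamma(A+C)\Gamma(B+C),
$$

with $(A,B,C)=(\alpha+j,\alpha+l,\frac12)$. It gives

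$$
\int_0^\infty|(\alpha+i\mu)_j|^2\,|(\alpha+i\mu)_l|^2\,\Omega\,d\mu=(2\alpha)_{j+l}\,(\alpha+\tfrac12)_j\,(\alpha+\tfrac12)_l .
$$

Let $\eta=\sinh^2u$. Gauss's quadratic transformation and Clausen's formula [15] give

$$
\Phi_\mu(u)^2={}_2F_1\big(\tfrac{\alpha+i\mu}2,\tfrac{\alpha-i\mu}2;\alpha+\tfrac12;-\eta\big)^2={}_3F_2\big(\alpha+i\mu,\alpha-i\mu,\alpha;\,2\alpha,\alpha+\tfrac12;-\eta\big).
$$

For $\xi+\eta<1$ we may integrate term by term, the resulting series being absolutely convergent. The left side of (18) becomes

$$
\sum_{j,l\ge0}\frac{(2\alpha+l)_j(\alpha)_l}{j!\,l!}(-\xi)^j(-\eta)^l=(1+\xi)^{-\alpha}(1+\xi+\eta)^{-\alpha}.
$$

For real $\mu$ and complex $r$ near the real axis, the Mehler representation with $v=rt$ gives $|\Phi_\mu(r)|\le Ce^{|\mu\operatorname{Im}r|}$, where $C$ is locally bounded in $r$. Both sides of (18) are therefore real analytic in $(r,u)$, and (18) holds everywhere.

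*Step 2.* Let $b=r/2$, and let $d\nu=dv/(2v^2+\pi^2/2)$, a probability measure on $\mathbb R$. We claim that

$$
\int\log(1+\xi\operatorname{sech}^2v)\,d\nu(v)=2\log\frac{\sinh b}b. \tag{19}
$$

The integrand is $\log\cosh(v+b)+\log\cosh(v-b)-2\log\cosh v$. Insert $\cosh v=\prod_{l\ge1}(1+v^2/c_l^2)$, where $c_l=(l-\frac12)\pi$. The $l$-th term of the resulting series is $O(c_l^{-2})$ uniformly in $v$. By Poisson's formula,

$$
\int\log\big((v\pm b)^2+c_l^2\big)\,d\nu=\log(b^2+l^2\pi^2).
$$

The integral in (19) is thus $2\sum_l\log(1+b^2/(l\pi)^2)$, as claimed.

We now use the device of Dirichlet means [16]. Let $t_i\in[0,1]$, $\alpha_i>0$ and $\sum\alpha_i=\alpha$. Dirichlet's integral writes $\prod_i(1+t_i\xi)^{-\alpha_i}$ as an average of $(1+t\xi)^{-\alpha}$ over $t\in[0,1]$, with a probability measure independent of $\xi$. Approximate $\nu$ weakly by measures of finite support and pass to a convergent subsequence. From (19) we obtain a probability measure $\kappa$ on $[0,1]$ with

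$$
\Big(\frac b{\sinh b}\Big)^{2\alpha}=\int(1+t\xi)^{-\alpha}\,d\kappa(t).
$$

In particular $\kappa[0,1/\xi]\le2^\alpha(b/\sinh b)^{2\alpha}=O(\xi^{-\alpha/2})$ as $\xi\to\infty$. We may therefore put $t=\operatorname{sech}^2u$ with $0\le u<\infty$, and all moments of $u$ under $\kappa$ are finite.

*Step 3.* We have $(r/\sinh r)^{2\alpha}=(1+\xi)^{-\alpha}(b/\sinh b)^{2\alpha}$. Hence (18) gives (16) with

$$
w(y)=2\,\Omega(2y)\int\cosh^{2\alpha}u\ \Phi_{2y}(u)^2\,d\kappa\ \ge0 .
$$

By (13), the last integral is at most $C\int(1+u)^2d\kappa<\infty$. This justifies the exchange of integrals and proves the first bound in (17). Letting $r\to0$ shows that $w$ has total mass $1$.

The same integral is at least $G(y)=\int_{u\le U}\Phi_{2y}(u)^2d\kappa$. For large $U$ we have $G(0)>0$. By (13), $G$ is entire of exponential type and bounded on $\mathbb R$. Every such function satisfies $\int\log^-|G|\,dy/(1+y^2)<\infty$ [17]. The second bound in (17) follows. ∎

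*Proof of Theorem 6.* The usual integral for the Hurwitz function is

$$
\zeta(s,X)=\frac{2^{2\alpha}}{\Gamma(2\alpha+1)}\int_0^\infty e^{-(2X-1)r}\frac{r^{2\alpha}}{\sinh r}\,dr .
$$

Insert (16) and use (14). Fubini's theorem applies by (13), and we find

$$
\zeta(s,X)=\frac1{2\alpha}\int_0^\infty\psi(X,y)\,w(y)\,dy\qquad(X>\alpha/2).
$$

Thus $-S_m=-\zeta(s,\beta)+\zeta(s,m+\beta)$ has the form (9). The rule is invariant under $x\to-x$, so Theorem 4 gives every assertion except (15).

Put $n=2k$ and $E=\zeta(s,\beta)-x_{2k+1}^{(m)}$. By (10) and (12),

$$
E=\frac1{2\alpha}\min_P\int_0^\infty\frac{P(y^2)^2\,\psi(X,y)\,w(y)}{\prod_{l=0}^{n-1}\big((l+X+\frac\alpha2)^2+y^2\big)}\,dy .
$$

For $g>1$ define

$$
Q_g(v)=\frac\pi2(g-1)|v|+\frac12\int_0^1\log(t^2+v^2)\,dt .
$$

Write $y=nv$ and $P(y^2)=n^nT(v)$, so that $T$ is even and monic of degree $n$. Then

$$
E=\frac1{2\alpha}\min_T\int_0^\infty T(v)^2e^{-2nQ_3(v)}\,J(y)\,R_n(y)\,dy, \tag{20}
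$$

where

$$
J(y)=e^{2\pi y}\psi(X,y)w(y),\qquad
R_n(y)=\frac{\exp\int_0^n\log(t^2+y^2)\,dt}{\prod_{l=0}^{n-1}\big((l+X+\frac\alpha2)^2+y^2\big)} .
$$

The function $\log(t^2+y^2)$ increases with $t$. Comparing the sum with the integral gives $R_n\le Cn^2$ for all $y$, and $R_n\ge n^{-C}$ for $0\le y\le n$. By Stirling's formula, $J$ satisfies the same two bounds (17) as $e^{2\pi y}w$.

Let $\gamma_c$ be the arcsine probability measure on $[-c,c]$. We have $\int|v|\,d\gamma_c=2c/\pi$ and $\int\log|it-v|\,d\gamma_c=\log\frac12(t+\sqrt{t^2+c^2})$ for $t\ge0$. It follows that

$$
\Lambda_g(c):=\frac c2\exp\Big(-\int Q_g\,d\gamma_c\Big)=\frac{c}{1+\sqrt{1+c^2}}\;e^{\sqrt{1+c^2}-gc}.
$$

The logarithmic derivative is $\sqrt{1+c^2}/c-g$. Hence the maximum of $\Lambda_g$ is $g-\sqrt{g^2-1}$, attained at $c=(g^2-1)^{-1/2}$.

*Upper bound.* We use the Mhaskar–Saff theorem [18] in the following form. Let $Q$ be even and continuous, with $vQ'(v)$ positive and increasing for $v>0$, and $Q(v)/\log v\to\infty$. Then the minimum of $\sup_{\mathbb R}|Te^{-nQ}|$ over monic $T$ of degree $n$ satisfies

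$$
\lim_{n\to\infty}\Big(\min_T\sup_{\mathbb R}|Te^{-nQ}|\Big)^{1/n}=\max_{c>0}\ \frac c2\exp\Big(-\int Q\,d\gamma_c\Big).
$$

This applies to $Q_g$, since $vQ_g'=\frac\pi2(g-1)v+v\arctan(1/v)$. For even $n$, symmetrization shows that $T$ may be taken even.

For $1<g<3$, eq. (20) gives

$$
E\le Cn^2\min_T\sup_{\mathbb R}|Te^{-nQ_g}|^2\int_0^\infty J(y)\,e^{-\pi(3-g)y}\,dy .
$$

The integral is finite. Letting $n\to\infty$ and then $g\to3$, we obtain $\limsup E^{1/n}\le(3-2\sqrt2)^2$.

*Lower bound.* Let $c_0=8^{-1/2}$, and let $\gamma$ be the average of $\gamma_c$ over $c_0\le c\le c_0+\epsilon<1$. It has a bounded density supported in $[-1,1]$. Hence (20) gives

$$
E\ge n^{-C}\min_T\int T(v)^2e^{-2nQ_3(v)}J(n|v|)\,d\gamma(v).
$$

Every monic $T$ of degree $n$ satisfies $\int\log|T|\,d\gamma_c\ge n\log(c/2)$. Jensen's inequality therefore yields

$$
\log E\ge\frac{2n}\epsilon\int_{c_0}^{c_0+\epsilon}\log\Lambda_3(c)\,dc-\frac Cn\int_0^n\log^-J(y)\,dy-O(\log n).
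$$

By (17), $\int_0^n\log^-J\,dy=o(n^2)$. Divide by $n$, let $n\to\infty$, and then let $\epsilon\to0$. This gives $\liminf E^{1/n}\ge\Lambda_3(c_0)^2=(3-2\sqrt2)^2$, and (15) is proved. ∎

## 6 Concluding Remarks

The functions $\phi_m(\lambda)$ account for the behaviour of the whole PGR family, including the discrete cylindrical KdV equation. A single such remainder is removed by the third column of any rhombus rule. Sums of them are removed by the later columns precisely in the integrable case. Positive integrals of them lead to monotone and optimal bounds. The quadratic rule (11) places every zeta series with real $s>1$ in this positive class.

The exponential order $(1+\sqrt2)^{-8k}$ in Theorem 6 is also that of Apéry's $k$-th approximation to $\zeta(3)$. We have no estimate of denominators, and draw no arithmetic conclusion. Nor do we claim that (11) evaluates $\zeta(s)$ faster than methods that use the Bernoulli numbers as additional input.

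All our statements concern exact arithmetic, and the exponent must be known, as in Osada's algorithm. Rounding errors and complex $s$ remain to be studied. So do the diagonals of Osada's own algorithm on the zeta series, to which we have not been able to apply Theorem 4.
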